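\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[A short proof of the rate in the weak invariance principle]
{A short proof of the rate of convergence in the weak invariance principle
under Gou\"ezel's mixing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grama, Le Page and Peign\'e on the rate
of convergence in the weak invariance principle for non-stationary sequences
whose dependence is controlled through characteristic functions. The exponent
and the explicit form of the constant are preserved, and the bound is obtained
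for a moment of the maximal error. The mixing condition enters through a single
coupling lemma, which makes a vector of block sums independent of its past. This
lemma yields both the maximal inequality and the approximation by independent
variables, with no Cantor-like partition. The Gaussian approximation of
independent variables that we need is proved directly, so that no theorem of
Koml\'os--Major--Tusn\'ady type is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_i)_{i\ge1}$ be a sequence of real random variables (r.v.'s). To obtain a
rate in the weak invariance principle, one constructs this sequence on the same
space as a Gaussian random walk and bounds the probability that the two
trajectories move apart before time $N$. For independent r.v.'s with moments of
order $2+2\delta$, the best rate is $N^{-\delta/(3+2\delta)}$. It follows from
the work of Koml\'os, Major and Tusn\'ady \cite{KMT} and of Sakhanenko
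\cite{Sakh}.

For dependent r.v.'s, Gou\"ezel \cite{Gou} introduced a mixing condition which
only involves characteristic functions of block sums near the origin, and which
can be checked for Markov chains and dynamical systems with a spectral gap. He
deduced an almost sure invariance principle from it. Under the same condition,
Grama, Le Page and Peign\'e \cite{GLP} obtained the rate
$N^{-\frac{1+\alpha}{1+2\alpha}\frac{\alpha}{3+2\alpha}}$, for any
$\alpha<\delta$, in the weak invariance principle. Their constant is explicit
enough to show how the bound for a Markov chain depends on the initial state.
Both proofs, like the later variant in \cite{DH}, split the time axis into a
Cantor-like system of islands and gaps. The sums over the islands are coupled
with independent r.v.'s, a theorem of Koml\'os--Major--Tusn\'ady type is applied
to these, and the sums over the gaps are estimated separately. The required
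moment bounds have a long proof of their own.

The purpose of this paper is to prove the main theorem of \cite{GLP} more simply.
We use adjacent blocks, with no gaps between them, and add a small noise to each
block sum once and for all. Lemma \ref{cut} then replaces the right part of a
vector of such sums by a copy independent of the left part. A gap is opened in
the proof of this lemma and is filled again in the same proof, so that no union
of gaps ever has to be estimated. With two blocks, the lemma gives the maximal
inequality by a doubling argument. Applied on every dyadic interval of blocks,
it makes all the block sums independent. Since it does not move the left part,
it does so for the whole infinite sequence at once.

For the independent sums one could now quote Sakhanenko's theorem, as is done in
\cite{GLP}. However, the strict inequality $\alpha<\delta$ allows the loss of a
small power, and with this loss the theorem has a short proof, which we include.
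Thus we only rely on Berbee's lemma, Skorokhod's embedding and classical facts
about martingales.

Several ideas come from earlier work. We take from Gou\"ezel \cite{Gou} the
smoothing by a noise with compactly supported characteristic function, and the
repeated halving with a gap roughly proportional to the number of blocks. The
passage from characteristic functions to couplings goes back to Berkes and
Philipp \cite{BP}, and doubling arguments for moments are classical \cite{IL}.
In the Gaussian step, each summand is embedded in its own Brownian motion, as
Eldan, Mikulincer and Zhai \cite{EMZ} do for a single sum. We handle all partial
sums together by rotations built on a dyadic scheme, in the spirit of
\cite{KMT}.

The result is stated in Section \ref{sec main}, and the blocks are defined in
Section \ref{sec not}. Section \ref{sec aux} contains the coupling lemma, Section
\ref{sec proof} the proof of the theorem and Section \ref{sec max} the maximal
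inequality. The facts which do not involve the sequence $(X_i)$ are in the
Appendix, Section \ref{sec app}.

We end with some notations. Intervals of indices are finite sets of consecutive
positive integers, $|I|$ is the cardinality of $I$, and
$S(I)=\sum_{i\in I}X_i$. The restriction of a sequence $y$ to $I$ is $y_I$. The
$L^s$ norm is $\|\cdot\|_s$. For a finite, possibly random, sequence $y$ we
write $|y|$ for its Euclidean norm and put
\[
|y|_*=\max_k\Big|\sum_{j\le k}y_j\Big|,\qquad
\|y\|_{*,s}=\big\|\,|y|_*\big\|_s .
\]
The letter $c$ stands for constants, changing from line to line, which depend
only on the parameters $\lambda_1,\lambda_2,\alpha,\delta$ introduced below.
Constants with indices depend only on their indices.

\section{Main result}\label{sec main}

Take positive integers $k_{gap},M_1,M_2$ and $j_0<\dots<j_{M_1+M_2}$, and let
$J_m=[j_{m-1},j_m)$. Consider the vectors
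\[
\overline X_1=\big(S(J_m)\big)_{1\le m\le M_1},\qquad
\overline X_2=\big(S(k_{gap}+J_m)\big)_{M_1<m\le M_1+M_2},
\]
and let $\phi_1,\phi_2,\phi$ be the characteristic functions of
$\overline X_1$, $\overline X_2$ and $(\overline X_1,\overline X_2)$. The
hypotheses are those of \cite{GLP}.

\medskip\noindent\textbf{Condition C1.} \textit{For some
$\varepsilon_0\in(0,1]$ and $\lambda_0,\lambda_1,\lambda_2>0$, for all choices
as above and all $(t_1,t_2)\in[-\varepsilon_0,\varepsilon_0]^{M_1+M_2}$,}
\[
|\phi(t_1,t_2)-\phi_1(t_1)\phi_2(t_2)|\le
\lambda_0e^{-\lambda_1k_{gap}}\big(1+\max_m|J_m|\big)^{\lambda_2(M_1+M_2)} .
\]

\noindent\textbf{Condition C2.} \textit{For some $\delta>0$ and
$\mu_\delta<\infty$, we have $\|X_i\|_{2+2\delta}\le\mu_\delta$ for all $i$.}

\medskip\noindent\textbf{Condition C3.} \textit{For some $\tau,\sigma>0$, for
all $\gamma>0$ and all intervals $I$,}
\[
\big|\Var\, S(I)-\sigma^2|I|\big|\le\tau|I|^{\gamma}.
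\]

Put $\mu_i=\E X_i$.

\begin{theorem}\label{main}
Suppose that \textbf{C1}, \textbf{C2} and \textbf{C3} hold, and let
$0<\alpha<\delta$. One can construct on the same probability space a sequence
$(\widetilde X_i)_{i\ge1}$ with the law of $(X_i)_{i\ge1}$ and independent
standard normal r.v.'s $(W_i)_{i\ge1}$ in such a way that, for every $N\ge1$,
the error
$R_N=\max_{k\le N}\big|\sum_{i\le k}(\widetilde X_i-\mu_i-\sigma W_i)\big|$
satisfies
\begin{equation}\label{moment}
\E R_N^{2+2\alpha}\le C_0N^{\frac{(1+\alpha)^2}{1+2\alpha}},\qquad
C_0=c_{\lambda_1,\lambda_2,\alpha,\delta}
\big(\varepsilon_0^{-1}+\lambda_0+\mu_\delta+\sqrt\tau\big)^{2+2\delta}.
\end{equation}
In particular, for all $N\ge1$ and $\rho>0$,
\begin{equation}\label{tail}
\P\big(N^{-1/2}R_N>6N^{-\rho}\big)\le
C_0N^{-\alpha\frac{1+\alpha}{1+2\alpha}+\rho(2+2\alpha)} .
\end{equation}
\end{theorem}

The bound \eqref{tail} follows from \eqref{moment} by Markov's inequality, and
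it is Theorem 2.1 of \cite{GLP}. The choice
$\rho=\frac{1+\alpha}{1+2\alpha}\frac{\alpha}{3+2\alpha}$ gives the rate quoted
in the Introduction. For the verification of \textbf{C1}--\textbf{C3} for Markov
chains, see \cite[Section 3]{GLP}.

In \cite{GLP} the constant is written as a multiple of
$(1+\lambda_0+\mu_\delta+\sqrt\tau)^{2+2\delta}$, and its dependence on
$\varepsilon_0$ is not displayed. For fixed $\varepsilon_0$, our $C_0$ has that
form. Some dependence on $\varepsilon_0$ is necessary, as the following example
shows. Take independent symmetric signs $e_i$ and an independent r.v.\ $\zeta$,
uniform on $\{0,\sqrt2\}$. Let $X_i=\zeta e_i$ for $i\le n$ and $X_i=e_i$ for
$i>n$. Then $\phi=\phi_1\phi_2$ if $k_{gap}\ge n$, and in every case
\[
|\phi-\phi_1\phi_2|\le2\E|\langle t_1,\overline X_1\rangle|
\le3\varepsilon_0M_1\max_m|J_m| .
\]
So \textbf{C1}--\textbf{C3} hold with $\varepsilon_0=e^{-n}/3$, $\mu_\delta=2$
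and $\lambda_0=\lambda_1=\lambda_2=\tau=\sigma=1$. But $X_1=\dots=X_n=0$ with
probability $1/2$. Hence for $N=n$ and any coupling, the left side of
\eqref{tail} is at least $1/2-o(1)$, while the power of $N$ on the right tends to
$0$ when $\rho$ is small.

\section{Partition of the integers and notations}\label{sec not}

Throughout the proof we put
\[
r=2+2\alpha,\qquad p=2+\alpha+\delta,\qquad q=2+2\delta,\qquad
\gamma=\frac{p-r}{2p(r-1)},
\]
so that $2<r<p<q$ and $0<\gamma<1/2$. Condition \textbf{C3} will be used for
this $\gamma$ only. We also put
\[
A=\varepsilon_0^{-1}+\lambda_0+\mu_\delta+\sqrt\tau,\qquad
\Lambda=A^{q/p}\ge A\ge1 .
\]
Centering affects neither \textbf{C1} nor \textbf{C3}, so we assume that
$\mu_i=0$. Conditions \textbf{C2} and \textbf{C3} then give
\begin{equation}\label{basic}
\|X_i\|_q\le2A,\qquad \sigma\le A,\qquad \|S(I)\|_2\le2A|I|^{1/2}.
\end{equation}
The size of the partial sums is measured by
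\[
\omega(n)=\sup_{|I|\le n}\|X_I\|_{*,p}.
\]

Let $b_j=\lceil j^{1-2/p}\rceil$ and $n_j=b_1+\dots+b_j$, with $n_0=0$. The
\emph{blocks} are the intervals $I_j=(n_{j-1},n_j]$, $j\ge1$. For every $M\ge1$,
\begin{equation}\label{blocks}
\tfrac12M^{2-2/p}\le n_M\le M^2,\qquad
\Big(\sum_{j\le M}b_j^{p/2}\Big)^{1/p}\le\sqrt{2M}.
\end{equation}

Let $V_1,V_2,\dots$ be i.i.d.\ r.v.'s, independent of $(X_i)$, with density
proportional to $\big(x^{-1}\sin\frac{\varepsilon_0x}{2k}\big)^{2k}$, where
$k=\lceil q\rceil$. They are centered, $\|V_j\|_q=c_q/\varepsilon_0\le cA$, and
their characteristic function vanishes outside
$[-\varepsilon_0,\varepsilon_0]$. The smoothed block sums are
\[
Z_j=S(I_j)+V_j,\qquad j\ge1 .
\]

\section{An auxiliary result}\label{sec aux}

Condition \textbf{C1} is used only in the next lemma.

\begin{lemma}\label{cut}
Let $B_1,\dots,B_d$ be adjacent nonempty intervals, listed from left to right,
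with at most $n$ points in all. Let $1\le h<d$ and
\[
Z'=\big(S(B_j)+V_j\big)_{j\le h},\qquad Z''=\big(S(B_j)+V_j\big)_{h<j\le d}.
\]
On an extension of the probability space there is a copy $\widehat Z''$ of
$Z''$, independent of $Z'$, such that
\[
\|Z''-\widehat Z''\|_{*,p}\le c\Lambda+2\omega(g),\qquad
g=\lceil Kd\log n\rceil ,
\]
where $K$ depends only on $\lambda_1,\lambda_2,p,q$.
\end{lemma}

\begin{proof}
Put $\theta=1/p-1/q$, $T=n^{1+1/\theta}$ and
$K=(2+2/\theta+2\lambda_2)/\lambda_1$. Let $H$ consist of the first $g$ points of
$B_{h+1}\cup\dots\cup B_d$, or of all of them if there are fewer. Write
\[
Z''=U+\Gamma,\qquad U=\big(S(B_j\setminus H)+V_j\big)_{j>h},\qquad
\Gamma=\big(S(B_j\cap H)\big)_{j>h}.
\]

We first decouple $U$. Apply \textbf{C1}, with $k_{gap}=g$, to $B_1,\dots,B_h$
and to those of the sets $B_j\setminus H$, $j>h$, which are not empty. (If all
are empty, $U$ is independent of $Z'$.) It shows that the characteristic function
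of $(Z',U)$ differs from the product of those of $Z'$ and $U$ by at most
\[
\eta=\lambda_0e^{-\lambda_1g}(1+n)^{\lambda_2d}
\]
on $[-\varepsilon_0,\varepsilon_0]^d$. Because of the noise, both functions
vanish outside this cube. By Fourier inversion, the density $f$ of $(Z',U)$ and
the product $f_0$ of the densities of $Z'$ and $U$ satisfy $|f-f_0|\le\eta$.

Berbee's lemma (Lemma \ref{berbee}) provides a copy $\widehat U$ of $U$,
independent of $Z'$, with $\P(U\ne\widehat U)=\int(f-f_0)_+$. The sum of the
absolute values of the coordinates of $(Z',U)$ has $L^q$ norm at most $cAn$.
Integrating separately over $[-T,T]^d$ and its complement, we get
\[
\P(U\ne\widehat U)\le(2T)^d\eta+cAn/T\le cAn^{-1/\theta}.
\]
Here we used $n\ge2$, which gives
$(2T)^d\eta\le\lambda_0n^{(2+1/\theta+2\lambda_2-\lambda_1K)d}
=\lambda_0n^{-d/\theta}$. By H\"older's inequality, and since $1+\theta\le q/p$,
\[
\|U-\widehat U\|_{*,p}\le2\|U\|_{*,q}\,\P(U\ne\widehat U)^\theta
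\le cA^{1+\theta}\le c\Lambda .
\]

We now fill the gap. Using fresh randomness, draw $\widehat\Gamma$ from the
conditional law of $\Gamma$ given $U$, evaluated at $\widehat U$. Then
$(\widehat U,\widehat\Gamma)$ is a copy of $(U,\Gamma)$ independent of $Z'$. Put
$\widehat Z''=\widehat U+\widehat\Gamma$. Since $|\Gamma|_*\le|X_H|_*$, we have
$\|\Gamma-\widehat\Gamma\|_{*,p}\le2\omega(g)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

We shall use the maximal inequality
\begin{equation}\label{max}
\omega(n)\le c\Lambda\sqrt n ,
\end{equation}
which is deduced from Lemma \ref{cut} in Section \ref{sec max}. In this section
$M=2^L$ with $L\ge1$. None of the couplings depends on $M$.

\subsection{Coupling with independent r.v.'s}

\begin{proposition}\label{indep}
The sequence $Z=(Z_j)_{j\ge1}$ can be coupled with a sequence $Y$ of independent
r.v.'s, $Y_j$ having the law of $Z_j$, so that for every $M=2^L$,
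\[
\|(Z-Y)_{[1,M]}\|_{*,p}\le c\Lambda L^{3/2}\sqrt M .
\]
\end{proposition}

\begin{proof}
Call $(i2^\ell,(i+1)2^\ell]$, $i\ge0$, the intervals of level $\ell$. Let
$P_\ell$ be the law of a sequence whose restrictions to the intervals $D$ of
level $\ell$ are independent, each distributed as $Z_D$.

Let $D$ be an interval of level $\ell+1$, with halves $D'$ and $D''$. Lemma
\ref{cut}, applied to the blocks $I_j$, $j\in D$, with $n=\sum_{j\in D}b_j$,
gives two vectors $(Z_{D'},Z_{D''})$ and $(Z_{D'},\widehat Z_{D''})$. Their laws
are the restrictions to $D$ of $P_{\ell+1}$ and of $P_\ell$. Taking these pairs
independently for the different $D$, we obtain a coupling of $P_{\ell+1}$ with
$P_\ell$. By Lemma \ref{glue} there are sequences $Z^0,Z^1,\dots$ on one space
such that each pair $(Z^{\ell+1},Z^\ell)$ is coupled in this way.

The difference $E^\ell=Z^{\ell+1}-Z^\ell$ vanishes on $[1,2^\ell]$. Hence $Z^\ell$
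converges coordinatewise, and its limit agrees with $Z^L$ on $[1,2^L]$ for every
$L$. The limit therefore has the law of $Z$, and we denote it by $Z$. With
$Y=Z^0$ we have
\[
Z-Y=E^0+\dots+E^{L-1}\qquad\text{on }[1,M].
\]

Fix $\ell<L$. The interval $[1,M]$ is made of $\nu=M/2^{\ell+1}$ intervals $D$ of
level $\ell+1$. The vectors $E^\ell_D$ are independent and centered. For these
$D$ we have $d=2^{\ell+1}$ and $n\le M^2$ in Lemma \ref{cut}, so that
$g\le c2^\ell L$. By \eqref{max},
$\|E^\ell_D\|_{*,p}\le c\Lambda\sqrt{2^\ell L}$. A partial sum of $E^\ell$
consists of complete sums over some intervals $D$ and of one incomplete sum.
Using \eqref{rosenthal} for the former and a maximum over $D$ for the latter, we
find
\[
\|E^\ell_{[1,M]}\|_{*,p}\le
c\big(\nu^{1/2}+\nu^{1/p}\big)\Lambda\sqrt{2^\ell L}\le c\Lambda\sqrt{ML}.
\]
It remains to sum over $\ell<L$.
\end{proof}

\subsection{Coupling with independent normal r.v.'s}

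Let $\sigma_j^2=\Var\,Y_j=\Var\,S(I_j)+\Var\,V_j>0$. By \eqref{max},
$\|Y_j\|_p\le c\Lambda\sqrt{b_j}$. Apply Theorem \ref{gauss} to each of the
vectors $(Y_j)_{2^k\le j<2^{k+1}}$, $k\ge0$, independently for the different
$k$. This couples $Y$ with independent standard normal r.v.'s $(G_j)_{j\ge1}$,
and \eqref{blocks} gives
\begin{equation}\label{normal}
\|(Y_j-\sigma_jG_j)_{j\le M}\|_{*,p}\le
c\Lambda\sum_{k\le L}2^{k\gamma}2^{k/2}\le c\Lambda M^{1/2+\gamma}.
\end{equation}

\subsection{Construction of the sequences $(\widetilde X_i)$ and $(W_i)$}

If $(W_i)$ are independent standard normal r.v.'s, so are the sums
$b_j^{-1/2}\sum_{i\in I_j}W_i$. This couples $W$ with $G$. We now have couplings
of $(X,V)$ with $Z$, of $Z$ with $Y$, of $Y$ with $G$, and of $G$ with $W$. Lemma
\ref{glue} realizes them all on one space. We keep the same letters there, so
that $\widetilde X=X$ and
\[
S(I_j)=Z_j-V_j,\qquad \sum_{i\in I_j}W_i=\sqrt{b_j}\,G_j .
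\]

\subsection{Collecting the bounds}

Given $N$, take the least $M=2^L\ge2$ with $n_M\ge N$. By \eqref{blocks},
$M\le cN^{p/(2p-2)}$. Each $k\le N$ lies in a block $I_{h+1}$ with $0\le h<M$,
and
\begin{align*}
\sum_{i\le k}(X_i-\sigma W_i)
={}&\sum_{j\le h}(Z_j-Y_j)+\sum_{j\le h}(Y_j-\sigma_jG_j)
+\sum_{j\le h}\big(\sigma_j-\sigma\sqrt{b_j}\big)G_j\\
&-\sum_{j\le h}V_j+\sum_{n_h<i\le k}(X_i-\sigma W_i).
\end{align*}
We claim that the maximum over $k\le N$ of the absolute value of each of the five
terms has $L^p$ norm at most $c\Lambda M^{1/2+\gamma}$. For the first two terms,
this follows from Proposition \ref{indep} and \eqref{normal}. For the third and
the fourth it follows from \eqref{rosenthal}, because $\|V_j\|_p\le cA$ and, by
\textbf{C3},
\[
\big(\sigma_j-\sigma\sqrt{b_j}\big)^2\le|\sigma_j^2-\sigma^2b_j|
\le\tau b_j^\gamma+\Var\,V_j\le cA^2M^\gamma\qquad(j\le M).
\]
For the last term, \eqref{max}, \eqref{rosenthal} and \eqref{blocks} give the
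bound
\[
\Big(\sum_{j\le M}\|(X-\sigma W)_{I_j}\|_{*,p}^p\Big)^{1/p}
\le c\Lambda\Big(\sum_{j\le M}b_j^{p/2}\Big)^{1/p}\le c\Lambda\sqrt M .
\]
The number $\gamma$ was chosen so that
$(\frac12+\gamma)\frac{p}{2p-2}=\frac{r}{4r-4}$. Hence
\[
\|R_N\|_r\le\|R_N\|_p\le c\Lambda N^{r/(4r-4)} .
\]
Since $\Lambda^r\le A^q$ and $r^2/(4r-4)=(1+\alpha)^2/(1+2\alpha)$, this is
\eqref{moment}. \qed

\section{Maximal inequality}\label{sec max}

\begin{proposition}
The bound \eqref{max} holds for every $n\ge1$.
\end{proposition}

\begin{proof}
Let $a(n)=\sup_{|I|\le n}\|S(I)\|_p$, so that $a(1)=\omega(1)\le2A$. Split an
interval $I$ with $2\le|I|\le2n$ into adjacent nonempty intervals $B_1,B_2$ with
at most $n$ points each. Lemma \ref{cut}, with $d=2$ and the trivial bound
$\omega(g)\le2Ag$, gives
\[
\|S(I)\|_p\le\|\xi+\zeta\|_p+c\Lambda\log(2n),\qquad
\xi=|Z'|,\quad\zeta=|\widehat Z''| .
\]
The r.v.'s $\xi$ and $\zeta$ are independent, their $L^p$ norms are at most
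$\bar a=a(n)+cA$, and $\E\zeta\le cA\sqrt n$ by \eqref{basic}. Write $\xi+\zeta$
as $\max(\xi,\zeta)+\min(\xi,\zeta)$, and note that
$\max(\xi,\zeta)^p\le\xi^p+\zeta^p$ and $\min(\xi,\zeta)^p\le\xi^{p-1}\zeta$. This
yields
\[
\|\xi+\zeta\|_p\le2^{1/p}\bar a+\bar a^{1-1/p}\big(cA\sqrt n\big)^{1/p}.
\]
Let $\kappa$ be the midpoint of $2^{1/p}$ and $\sqrt2$. By Young's inequality,
\[
a(2n)\le\kappa\,a(n)+c\Lambda\sqrt n .
\]
Since $\kappa<\sqrt2$, iteration along the powers of $2$ and monotonicity give
$a(n)\le c\Lambda\sqrt n$. Finally,
$|X_I|_*\le|S(B_1)|+\max(|X_{B_1}|_*,|X_{B_2}|_*)$, whence
\[
\omega(2n)\le2^{1/p}\omega(n)+a(n).
\]
The same iteration proves \eqref{max}.
\end{proof}

\section{Appendix}\label{sec app}

\subsection{Some classical facts}

\begin{lemma}[gluing, see \cite{BP}]\label{glue}
Let $\pi_0,\pi_1,\dots$ be finitely or countably many laws on products of two
Polish spaces, the second marginal of $\pi_\ell$ being the first marginal of
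$\pi_{\ell+1}$. Then there are random elements $\xi_0,\xi_1,\dots$ on one space
such that $(\xi_\ell,\xi_{\ell+1})$ has law $\pi_\ell$ for every $\ell$.
\end{lemma}

One takes the Markov chain whose transition kernels are the disintegrations of
the $\pi_\ell$.

\begin{lemma}[Berbee \cite{Ber}]\label{berbee}
Let a pair of random vectors $(Z,U)$ have density $f$, and let $f_0$ be the
product of the densities of $Z$ and $U$. On an extension of the probability space
there is a copy $\widehat U$ of $U$, independent of $Z$, with
$\P(U\ne\widehat U)=\int(f-f_0)_+$.
\end{lemma}

This is the maximal coupling of the conditional law of $U$ given $Z$ with the law
of $U$.

The inequalities of Doob and Rosenthal \cite[Chapter 2]{HH} show that, for
independent centered r.v.'s $\xi_1,\dots,\xi_M$ and $s\ge2$,
\begin{equation}\label{rosenthal}
\|\xi\|_{*,s}\le c_s\Big(\sum_j\E\xi_j^2\Big)^{1/2}
+c_s\Big(\sum_j\E|\xi_j|^s\Big)^{1/s}
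\le2c_s\sqrt M\max_j\|\xi_j\|_s .
\end{equation}

We also use Skorokhod's embedding \cite[Theorem A.1]{HH}. If $\xi$ is centered
and belongs to $L^p$, $p\ge2$, then on some filtered space there are a Brownian
motion $\beta$ and a stopping time $T$ such that $\beta(T)$ has the law of $\xi$,
$\E T=\E\xi^2$ and $\E T^{p/2}\le c_p\E|\xi|^p$. For L\'evy's characterization of
Brownian motion and the Burkholder--Davis--Gundy (BDG) inequality, see
\cite[Chapter IV]{RY}.

\subsection{Gaussian approximation of independent r.v.'s}

Sakhanenko \cite{Sakh} proved the following theorem without the factor
$M^\gamma$. A reader who accepts his result may skip this subsection.

\begin{theorem}\label{gauss}
Let $p>2$, $\gamma>0$ and $M=2^L$, $L\ge0$. Independent centered r.v.'s
$\xi_1,\dots,\xi_M$ in $L^p$ can be coupled with independent centered normal
r.v.'s $\eta_1,\dots,\eta_M$, with $\E\eta_j^2=\E\xi_j^2$, so that
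\[
\|\xi-\eta\|_{*,p}\le c_{p,\gamma}M^\gamma\Big(\sum_j\E|\xi_j|^p\Big)^{1/p}.
\]
\end{theorem}

The proof rests on a lemma of Euclidean geometry. For $u,v\in\R_+^M$ let
$u^k=u1_{[1,k]}$, $v^k=v1_{[1,k]}$ and
\[
\Delta=\Delta(u,v)=\max_I\big||u_I|-|v_I|\big| ,
\]
the maximum being over the intervals $I\subset[1,M]$.

\begin{lemma}\label{rot}
There is an orthogonal matrix $O=O(u,v)$, a Borel function of $(u,v)$, such that
$|Ov^k-u^k|\le(4L+1)\Delta$ for all $k\le M=2^L$.
\end{lemma}

\begin{proof}
We argue by induction on $L$, with the additional requirements $Ov\in\R_+^M$ and
$|Ov-u|\le\Delta$. For $L=0$ take $O=1$. For $L\ge1$, let $O_1$ be the block
diagonal matrix formed by the matrices already constructed for the two halves of
$[1,M]$. Then $x=O_1v$ lies in $\R_+^M$, and
\[
|x-u|\le2\Delta,\qquad |O_1v^k-u^k|\le\Delta+(4L-3)\Delta .
\]
Put $w=|v|u/|u|$ if $u\ne0$, and $w=x$ otherwise. Then $|w|=|x|=|v|$ and
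$|w-u|=\big||v|-|u|\big|\le\Delta$, so that $|w-x|\le3\Delta$. Let $Q$ be the
rotation in the plane spanned by $x$ and $w$ which sends $x$ to $w$ and fixes the
orthogonal complement; if $x=w$, let $Q$ be the identity. It moves every vector
of norm at most $|v|$, in particular $O_1v^k$, by at most $|w-x|\le3\Delta$. Thus
$O=QO_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
By scaling, assume that $\sum_j\E|\xi_j|^p=1$. Take independent Skorokhod
embeddings $\xi_j=\beta_j(T_j)$, so that $\beta=(\beta_1,\dots,\beta_M)$ is a
Brownian motion in $\R^M$ and $\sum_j\E T_j^{p/2}\le c_p$. Put
\[
u_j(t)=1_{\{t\le T_j\}},\qquad v_j(t)=\P(t\le T_j)^{1/2},\qquad
O(t)=O(u(t),v(t)).
\]
The process $O(t)$ is predictable and orthogonal, so that
$\widetilde\beta=\int O^{\top}d\beta$ is a Brownian motion by L\'evy's theorem.
We have $\xi_j=\int_0^\infty u_j\,d\beta_j$, and we define
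\[
\eta_j=\int_0^\infty v_j\,d\widetilde\beta_j .
\]
Since $v$ is deterministic, the $\eta_j$ are independent centered normal r.v.'s,
with variances $\E T_j=\E\xi_j^2$. Write $\xi=\xi'+\xi''$ and $\eta=\eta'+\eta''$
by splitting the integrals at $t=1$.

Each of the vectors $\xi''$ and $\eta''$ has independent centered coordinates,
and
\[
\sum_j\E(\xi_j'')^2=\sum_j\E(\eta_j'')^2=\sum_j\E(T_j-1)_+
\le\sum_j\E T_j^{p/2}\le c_p .
\]
The sums of the $p$-th absolute moments are also at most $c_p$, by the BDG
inequality for $\xi''$ and by normality for $\eta''$. So \eqref{rosenthal} gives
$\|\xi''\|_{*,p}+\|\eta''\|_{*,p}\le c_p$.

For the remaining part, let $s=\max(p,4/\gamma)$. Fix $t$ and an interval $I$.
The r.v.\ $a=|u(t)_I|^2$ is a sum of independent Bernoulli r.v.'s, and its mean is
$b=|v(t)_I|^2$. By \eqref{rosenthal}, $\|a-b\|_s\le c_s\max(1,\sqrt b)$. Since
\[
|\sqrt a-\sqrt b|\le1+\frac{|a-b|}{\max(1,\sqrt b)},
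\]
we get $\|\sqrt a-\sqrt b\|_s\le c_s$. There are at most $M^2$ intervals, so
$\|\Delta(u(t),v(t))\|_s\le c_sM^{2/s}$ for every $t$. Now
\[
\sum_{j\le k}(\xi_j'-\eta_j')=\int_0^1\langle u^k-Ov^k,d\beta\rangle .
\]
By the BDG inequality and Lemma \ref{rot}, this r.v.\ has $L^s$ norm at most
$c_s(4L+1)M^{2/s}$. Taking the maximum over $k\le M$, we conclude that
\[
\|\xi'-\eta'\|_{*,p}\le\|\xi'-\eta'\|_{*,s}\le c_s(4L+1)M^{3/s}
\le c_{p,\gamma}M^\gamma .\qedhere
\]
\end{proof}

\end{document}
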